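\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}\def\N{\mathbb N}\def\C{\mathbb C}
\def\A{\mathcal A}\def\HH{\mathcal H}

\title[Exact bilinear controllability in every dimension]{A noncommutative moment problem and exact bilinear controllability of the heat equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"untz's theorem prevents the heat equation in dimension $d\geq2$ from being driven to rest by finitely many additive scalar controls. It therefore rules out the linearization argument behind the known exact controllability results for bilinear heat equations. We first solve a moment problem in which the real exponentials are replaced by the coefficients of a slightly perturbed, time-dependent evolution. The usual density and gap conditions give way to a rank condition on products of noncommuting operators, whose exponent is sharp. A null-controllability theorem follows. We then apply it to the bilinear heat equation on a smooth bounded domain of any dimension. Given an eigenfunction and an open set, seven explicit smooth potentials supported in that set yield small-time local exact controllability to the corresponding eigensolution, with arbitrarily small smooth controls. Finally, we treat the sphere with potentials of degree at most two, and we obtain small-time global exact controllability to the ground state from nonnegative data.
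\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Moment problems}

Let $\A$ be a self-adjoint operator on a real Hilbert space $\HH$, bounded from below and with compact resolvent. Let $(\phi_k)_{k\in\N^*}$ be a Hilbert basis of eigenvectors, with nondecreasing eigenvalues $\mu_k$, and let $f\in\HH$. Steering the solution of $y'+\A y=v(t)f$ to zero at time $T$ amounts to finding a function $v$ with prescribed moments
\[
\int_0^T\xi_k(t)v(t)\,dt,\qquad \xi_k(t)=\langle f,\phi_k\rangle e^{-\mu_k(T-t)}.
\]
For instance, when $\mu_k=k^2$ the exponentials have a biorthogonal family, which provides $v$. For the Laplacian in dimension $d\geq2$, the series $\sum1/\mu_k$ diverges. Each exponential then lies in the closed span of the others, and the method fails.

We shall change the functions $\xi_k$ by a small time-dependent perturbation of $\A$. Let $B_1,\dots,B_n$ be bounded operators from the form domain of $\A$ to $\HH$, and set $B_0=-\A$. A function $a\in C_c^\infty((0,T);\R^n)$ is called \emph{admissible} if $|a|\leq1$ and at most one component of $a$ is nonzero at each time. By the variational theory of parabolic equations, the equation
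\[
y'+\A y=\sum_{i=1}^na_i(t)B_iy
\]
has an evolution family $U_a(t,s)$ with $\|U_a(t,s)\|\leq e^{C(t-s)}$, where $C$ does not depend on the admissible function $a$. Our moment problem is the one for the functions $\langle U_a(T,t)f,\phi_k\rangle$.

Let $E_\Lambda$ be the span of the $\phi_k$ with $\mu_k\leq\Lambda$, let $\Pi_\Lambda$ be the orthogonal projection onto it, and put $\mathcal N(\Lambda)=\dim E_\Lambda$. A \emph{word} of length $|w|=m\geq0$ is a sequence $w=(i_1,\dots,i_m)$ in $\{0,\dots,n\}$. We write $B_w=B_{i_1}\cdots B_{i_m}$, with $B_\emptyset=I$. Our assumptions are the following.
\begin{enumerate}
\item[(H1)] There is $\nu>0$ such that $\mathcal N(\Lambda)\leq\Lambda^\nu$ for large $\Lambda$.
\item[(H2)] All the vectors $B_wf$ are defined and belong to $D(\A)$. There are $C_0,\sigma\geq1$ such that $\|B_wf\|\leq C_0(C_0|w|)^{\sigma|w|}$ for every word $w$.
\item[(H3)] There is $\gamma\in(0,1)$ such that, for large $\Lambda$,
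\[
\max_{|w|\leq\Lambda^\gamma}|\langle\zeta,B_wf\rangle|\geq e^{-\Lambda^\gamma}\|\zeta\|,\qquad\forall\zeta\in E_\Lambda.
\]
\end{enumerate}
Condition (H3) is a quantitative Kalman rank condition. Nothing is assumed about gaps or multiplicities, and $\nu$ is arbitrary.

\subsubsection{On the solvability of the perturbed moment problem}

\begin{Theorem}\label{thm:moment}
Assume {\rm(H1)--(H3)} and let $\beta\in(\gamma,1)$. There are constants $\Lambda_*$ and $(C_m)_{m\in\N}$ with the following property. For $\Lambda\geq\Lambda_*$ and $\ell=1/\Lambda$, there is an admissible function $a$ on $(0,\ell)$ such that, for every $x\in E_\Lambda$, the moment problem
\begin{equation}\label{moment}
\int_0^\ell\langle U_a(\ell,t)f,\phi_k\rangle\,v(t)\,dt=\langle x,\phi_k\rangle,\qquad\mu_k\leq\Lambda,
\end{equation}
has a solution $v\in C_c^\infty(0,\ell)$. Moreover, for all $m\in\N$,
\[
\|a\|_{C^m}\leq C_m\Lambda^{-1},\qquad\|v\|_{C^m}\leq C_me^{(m+1)\Lambda^\beta}\|x\|.
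\]
\end{Theorem}

The proof occupies Section \ref{sec:moment}.

\subsubsection{Null-controllability of an abstract control problem}
Let $\mathcal K$ be a bounded operator on $\HH$, and consider
\begin{equation}\label{abstract}
y'+\A y=\sum_{i=1}^na_i(t)B_iy+v(t)(f+\mathcal Ky),\qquad y(0)=y_0.
\end{equation}

\begin{Theorem}\label{thm:null}
Assume {\rm(H1)--(H3)}. Let $\alpha\in(\gamma,1)$, $m\in\N$ and $\varepsilon>0$. There is $C>0$ such that, for each $T\in(0,1]$, one can find an admissible function $a$ on $(0,T)$, with $\|a\|_{C^m}\leq\varepsilon$, for which the following holds. If
\[
\|y_0\|\leq\exp\big(-C\,T^{-\frac{\alpha}{1-\alpha}}\big),
\]
then there is $v\in C_c^\infty(0,T)$, with $\|v\|_{C^m}\leq\varepsilon$, such that the solution of \eqref{abstract} satisfies $y(T)=0$.
\end{Theorem}

The proof is in Section \ref{sec:LR}. The function $a$ does not depend on $y_0$. For $\mathcal K=0$ we thus obtain a linear equation which is null-controllable by one scalar control, at cost $\exp(CT^{-\alpha/(1-\alpha)})$.

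\subsubsection{Literature overview}
The moment method for parabolic equations is due to Fattorini and Russell \cite{FR}. Its extensions to condensing spectra \cite{AKBGT,BBM} keep the assumption $\sum1/\mu_k<\infty$. Our starting point is the paper of Buffe and Duca \cite{BD}. They obtain short-time estimates under a weak gap condition and a two-term Weyl law $\mathcal N(\Lambda)=c\Lambda^{\mathsf a}+O(\Lambda^{\mathsf b})$ with $\mathsf a<5/8$ and $\mathsf b<1/2$, and they suggest that $\mathsf a<1$ may suffice. The Laplacian has $\mathsf a=d/2$. For $d\geq2$ it is out of reach of any such result, since finitely many additive controls never give null-controllability; see \cite[Chapter IV]{AI} and \cite{Miller}. From \cite{BD} we keep the plan of solving a truncated moment problem and then running the iteration of Lebeau and Robbiano \cite{LR}.

In finite dimension, Sontag \cite{Sontag} and Coron \cite{Coron94} proved that bracket conditions make the linearization along a generic control controllable. For parabolic equations, Kuksin, Nersesyan and Shirikyan \cite{KNS} obtain approximate controllability of the linearization along suitable irregular forces. Theorem \ref{thm:null} is an exact statement in the same spirit. The expansion in words used in its proof is a truncated Chen--Fliess series \cite{Fliess}. The determinant argument of Lemma \ref{lem:frame} is borrowed from sequential design and linear bandit theory; see for example \cite{DHK}.

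\subsubsection{A remark on the exponent $\gamma$}
If $n=0$, there is one word of each length, and (H3) forces $\mathcal N(\Lambda)\leq\Lambda^\gamma+1$. So $\gamma$ plays the part of the Weyl exponent. If $n\geq1$, words are exponentially numerous and this constraint disappears. For the Laplacian we shall reach every $\gamma>1/2$, whatever the dimension.

The restriction $\gamma<1$ cannot be removed. Take $n=0$, $\mu_k=Lk$ and $f=\sum_ke^{-k}\phi_k$. Then (H1) and (H2) hold. The Lagrange polynomials for the nodes $1,\dots,q$ have coefficients of total size at most $C^q$, so the inequality in (H3) holds with $\gamma=1$ if $L$ is large. By M\"untz's theorem, the system is not null-controllable in any time.

\subsection{Bilinear controllability of the heat equation}

\subsubsection{Statement of the results}
Let $(\Omega,g)$ be a smooth compact connected Riemannian manifold of dimension $d\geq1$, whose boundary may be empty. The main example is the closure of a smooth bounded domain of $\R^d$. We study
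\begin{equation}\label{heat}
\begin{cases}
\partial_t\psi=\Delta\psi+\displaystyle\sum_{j=1}^Ju_j(t)Q_j(x)\psi&\text{in }(0,T)\times\Omega,\\
\psi=0&\text{on }(0,T)\times\partial\Omega,\\
\psi(0)=\psi_0\in L^2(\Omega).
\end{cases}
\end{equation}
The potentials $Q_j$ are fixed and the controls $u_j$ depend on time only. Let $\phi$ be a real Dirichlet eigenfunction, $-\Delta\phi=\lambda\phi$, and let $\Phi(t)=e^{-\lambda t}\phi$ be the associated eigensolution.

\begin{Definition}\label{def}
System \eqref{heat} is \emph{smoothly controllable to $\Phi$} if for all $\varepsilon>0$ and $m\in\N$ there is $C>0$ with the following property. Whenever $T\in(0,1]$ and
\[
\|\psi_0-\phi\|_{L^2}\leq\exp(-C/T^{1+\varepsilon}),
\]
there is $u\in C_c^\infty((0,T);\R^J)$ such that $\|u\|_{C^m}\leq\varepsilon$ and $\psi(T)=\Phi(T)$.
\end{Definition}

This is a quantitative form of small-time local exact controllability to $\Phi$.

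Let $\omega$ be a nonempty open subset of the interior of $\Omega$ on which $g$ is real analytic. In a Euclidean domain, $\omega$ is arbitrary. By unique continuation there is $x_*\in\omega$ with $\phi(x_*)\neq0$. Let $x=(x_1,\dots,x_d)$ be normal coordinates centred at $x_*$. Choose a smooth function $\vartheta$, equal to $1$ near $x_*$, with compact support in this chart and in $\omega\cap\{\phi\neq0\}$. Set
\[
h_1=\vartheta\,\frac{|x|^2}2,\qquad h_2=\vartheta\sum_{j=1}^d\Big(x_j+\frac j2x_j^2\Big),\qquad
F=\mathbf 1_{\{|x|<r\}}\exp\Big(\frac{-r^2}{r^2-|x|^2}\Big),
\]
where $r>0$ is small, and write
\[
\mathcal Lh=\Delta h+2\phi^{-1}\nabla\phi\cdot\nabla h .
\]
Our main result is the following.

\begin{Theorem}\label{thm:main}
If $r$ is small enough, then system \eqref{heat} with the seven potentials
\begin{equation}\label{seven}
h_1,\quad h_2,\quad\mathcal Lh_1,\quad\mathcal Lh_2,\quad|\nabla h_1|^2,\quad|\nabla h_2|^2,\quad F,
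\end{equation}
all of which belong to $C_c^\infty(\omega)$, is smoothly controllable to $\Phi$.
\end{Theorem}

The same method applies to analytic potentials. In the next example, the linearized controls act only on finitely many spherical harmonics.

\begin{Theorem}\label{thm:sphere}
On the unit sphere of $\R^{d+1}$, $d\geq2$, system \eqref{heat} with the potentials $x_i$ and $x_i^2$, $1\leq i\leq d+1$, is smoothly controllable to $\Phi=1$.
\end{Theorem}

With a few more potentials, the result for the ground state becomes global.

\begin{Theorem}\label{thm:global}
Let $\Omega$ be the closure of a smooth bounded domain of $\R^d$, let $\phi>0$ be its first eigenfunction, and let $P>\operatorname{diam}\Omega$. Add to the potentials of Theorem \ref{thm:main} the functions
\begin{equation}\label{trig}
1,\quad\cos\frac{2\pi k\cdot x}P,\quad\sin\frac{2\pi k\cdot x}P,\qquad k\in\{e_1,\dots,e_{d-1},e_1+\dots+e_d\}.
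\end{equation}
Then for every $T>0$ and every nonzero $\psi_0\geq0$ in $L^2(\Omega)$, there is a control $u\in C_c^\infty((0,T);\R^{2d+8})$ such that $\psi(T)=\Phi(T)$.
\end{Theorem}

Theorems \ref{thm:main} and \ref{thm:sphere} are proved in Section \ref{sec:local}, and Theorem \ref{thm:global} in Section \ref{sec:global}.

\begin{Remark}
\begin{enumerate}
\item The number of controls in Theorem \ref{thm:main} does not depend on $d$, and $\lambda$ may be multiple. We do not claim that seven is minimal, and we do not treat a single control.
\item The potentials $\mathcal Lh_1$ and $\mathcal Lh_2$ depend on the target. Any $q$ prescribed eigensolutions can be handled by one family of $5+2q$ potentials. We do not obtain one finite family for all of them.
\item The regularity of the boundary is used in Theorem \ref{thm:main} only through {\rm(H1)} and the spectral inequality \eqref{spectral}. Both hold on boxes, by odd reflection. The theorem therefore covers every rectangle, including the square.
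\end{enumerate}
\end{Remark}

\subsubsection{Literature overview}
By the theorem of Ball, Marsden and Slemrod \cite{BMS}, the states reachable from a given datum in \eqref{heat} form a meagre set. One therefore asks whether particular trajectories can be reached. Alabau-Boussouira, Cannarsa and Urbani \cite{ACU} proved local exact controllability to eigensolutions under a gap condition, which holds on an interval. Networks were treated in \cite{CDU}. Duca, Pozzoli and Urbani \cite{DPU} proved approximate controllability on tori of any dimension, and global exact controllability to the ground state on the circle. Buffe and Duca \cite{BD} reached dimension two for the bi-Laplacian, on rectangles satisfying an arithmetic condition.

All these exact results start from the null-controllability of the linearization at $\Phi$; see also \cite{Marbach}. For \eqref{heat} with $d\geq2$, that property fails for every finite family of potentials. We know of no published exact controllability result for \eqref{heat} in this range. In dimension one, Beauchard and Marbach \cite{BM} constructed a nonlinearity which recovers infinitely many directions lost at the linear level.

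We use Coron's return method \cite{Coron92}, which was applied to parabolic systems with distributed controls in \cite{CGR}. The first six potentials in \eqref{seven} make $\Phi(t)e^{a_i(t)h_i}$ an exact trajectory for any function $a_i$. Such a trajectory leaves $\Phi$ and returns to it with no error. In the linearization along it, $a_i$ multiplies a drift. Products of these drifts, applied to the seventh potential, detect the frequencies up to $\sqrt\Lambda$ with $O(\sqrt\Lambda)$ factors, and this is (H3). The conjugation by $e^{h}$, which produces $|\nabla h|^2$, comes from the approximate controllability results of Duca and Nersesyan \cite{DN} and of \cite{DPU}. These build on the saturation method of Agrachev and Sarychev \cite{AS}, which was recently developed on compact manifolds, for additive controls, in \cite{BDP}.

\section{Solvability of the perturbed moment problem}\label{sec:moment}

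In this section $\Lambda$ is large, and all constants are independent of $\Lambda$. Fix $\gamma<\gamma_1<\gamma_2<\beta$ and set
\[
\ell=\Lambda^{-1},\quad M=\lfloor\Lambda\rfloor,\quad\rho=\Lambda^{-4\sigma},\quad\eta=\Lambda^{-\nu-3},\quad
\delta=e^{-\Lambda^{\gamma_1-\gamma}},\quad\kappa=e^{-\Lambda^{\gamma_2}}.
\]
By (H2),
\begin{equation}\label{words}
\|B_wf\|\leq C_0\,\rho^{-|w|/2},\qquad|w|\leq M+1.
\end{equation}

We construct $a$ backwards in time. Given an admissible function $b$ on $(0,\ell)$ and $\zeta_0\in\HH$, put $a(t)=b(\ell-t)$ and $\zeta(s)=U_a(\ell,\ell-s)^*\zeta_0$. Then $\|\zeta(s)\|\leq2\|\zeta_0\|$, and $\zeta(s)$ depends only on the restriction of $b$ to $[0,s]$. With the convention $b_0=1$, the adjoint equation gives
\begin{equation}\label{adjoint}
\frac d{ds}\langle\zeta(s),y\rangle=\sum_{i=0}^nb_i(s)\langle\zeta(s),B_iy\rangle,\qquad\forall y\in D(\A).
\end{equation}

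Fix a nonnegative $\chi\in C_c^\infty(0,1)$ with integral $1$. The \emph{pulse} of type $i\in\{1,\dots,n\}$ is the function $s\mapsto\delta\chi(s/(\eta\rho))e_i$ on $[0,\eta\rho]$. The pulse of type $0$ is the zero function on the same interval. A \emph{string} is a concatenation of at most $\Lambda^{\nu+2}$ pulses, possibly none. Its duration is at most $\rho/\Lambda\leq\ell/2$. Extended by zero, a string $b$ is admissible on $(0,\ell)$, and
\begin{equation}\label{sizeb}
\|b\|_{C^m}\leq C_m\delta(\eta\rho)^{-m}\leq C_m'\Lambda^{-1}.
\end{equation}

\subsection{A finite-dimensional model}
Let $\mathsf Z$ be the space of real families $z=(z_w)_{|w|\leq M}$, with the supremum norm. Write $iw$ for the word obtained by placing the letter $i$ in front of $w$, so that $B_{iw}=B_iB_w$. For $0\leq i\leq n$, define an operator $S_i$ on $\mathsf Z$ by
\[
(S_iz)_w=z_{iw}\quad\text{if }|w|<M,\qquad(S_iz)_w=0\quad\text{if }|w|=M.
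\]
Then $\|S_i\|\leq1$, and
\begin{equation}\label{shift}
(S_{i_m}\cdots S_{i_1}z)_\emptyset=z_{(i_1,\dots,i_m)},\qquad m\leq M.
\end{equation}
Define $\mathcal J:\HH\to\mathsf Z$ by $(\mathcal J\zeta)_w=\rho^{|w|}\langle\zeta,B_wf\rangle$. For a string $b$ of duration $s$, let $R_b$ be the propagator from time $0$ to time $s$ of
\begin{equation}\label{model}
z'=\rho^{-1}\sum_{i=0}^nb_iS_iz .
\end{equation}

\begin{Lemma}\label{lem:model}
For every string $b$ of duration $s$ and every unit vector $\zeta_0$,
\[
\|R_b-I\|\leq\tfrac12,\qquad\|\mathcal J\zeta(s)-R_b\mathcal J\zeta_0\|\leq e^{-\Lambda}.
\]
\end{Lemma}

\begin{proof}
The operator in \eqref{model} has norm at most $2/\rho$, and $s\leq\rho/\Lambda$. So the propagator over any subinterval of $[0,s]$ is within $e^{2/\Lambda}-1\leq1/2$ of the identity.

By \eqref{adjoint} with $y=B_wf$, the function $\mathcal J\zeta$ solves \eqref{model} with a source term carried by the words of length $M$. By \eqref{words}, this source has norm at most $4C_0\rho^{M-(M+1)/2}\leq e^{-\Lambda}$. Duhamel's formula gives the second estimate.
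\end{proof}

\subsection{Observation of one state}
The next lemma says that, whatever has been done so far, any given low-frequency state can be made visible by a few more pulses.

\begin{Lemma}\label{lem:one}
Let $b$ be a string of at most $\Lambda^{\nu+2}-\Lambda$ pulses, and let $\zeta_0\in E_\Lambda$ be a unit vector. One can append at most $\Lambda$ pulses to $b$ so that, at the final time $s'$ of the new string,
\[
|\langle\zeta(s'),f\rangle|\geq2\kappa .
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1: the largest coordinate is a short word.} Put $z=R_b\mathcal J\zeta_0$. By (H3), we have $\|\mathcal J\zeta_0\|\geq\rho^{\Lambda^\gamma}e^{-\Lambda^\gamma}\geq\rho^{2\Lambda^\gamma}$. Lemma \ref{lem:model} and \eqref{words} then give
\[
\|z\|\geq\tfrac12\rho^{2\Lambda^\gamma},\qquad|z_w|\leq2C_0\rho^{|w|/2}+e^{-\Lambda}\quad\text{for all }|w|\leq M.
\]
Since $\gamma<1$, the term $e^{-\Lambda}$ is negligible compared with $\rho^{2\Lambda^\gamma}$. Hence $\|z\|=|z_w|$ for a word $w=(i_1,\dots,i_m)$ with $m\leq5\Lambda^\gamma$.

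\smallskip
\noindent\textbf{Step 2: letters are differences of pulses.} Let $R_i$ be the propagator of \eqref{model} over one pulse of type $i$, so that $R_0=e^{\eta S_0}$. Set
\[
D_0=\frac{R_0-I}{\eta},\qquad D_i=\frac{R_i-R_0}{\eta\delta}\quad(1\leq i\leq n).
\]
Clearly $\|D_0-S_0\|\leq\eta$. For $i\geq1$ we have $R_i=R_i(1)$, where $R_i'(t)=\eta(S_0+\delta\chi(t)S_i)R_i(t)$ and $R_i(0)=I$. By Duhamel's formula,
\[
D_i=\int_0^1\chi(t)\,e^{\eta(1-t)S_0}S_iR_i(t)\,dt,\qquad\text{so}\qquad\|D_i-S_i\|\leq e^{3\eta}-1\leq4\eta .
\]
It follows that $\|D_{i_m}\cdots D_{i_1}-S_{i_m}\cdots S_{i_1}\|\leq(1+4\eta)^m-1\leq1/2$. By \eqref{shift},
\[
|(D_{i_m}\cdots D_{i_1}z)_\emptyset|\geq\tfrac12\|z\|.
\]

\noindent\textbf{Step 3: choice of the pulses.} Expand $D_{i_m}\cdots D_{i_1}$. There are $2^m$ terms. Each is a product of at most $m$ operators $R_j$, with a coefficient of modulus at most $(\eta\delta)^{-m}$. One of these products therefore satisfies
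\[
|(R_{j_k}\cdots R_{j_1}z)_\emptyset|\geq\tfrac14\Big(\frac{\eta\delta}2\Big)^{5\Lambda^\gamma}\rho^{2\Lambda^\gamma}\geq e^{-6\Lambda^{\gamma_1}}\geq3\kappa .
\]
Append the pulses of types $j_1,\dots,j_k$ to $b$, in this order, and call the resulting string $b'$. Then $R_{b'}\mathcal J\zeta_0=R_{j_k}\cdots R_{j_1}z$. Since $(\mathcal J\zeta(s'))_\emptyset=\langle\zeta(s'),f\rangle$ and $e^{-\Lambda}\leq\kappa$, Lemma \ref{lem:model} applied to $b'$ concludes the proof.
\end{proof}

\subsection{Observation of a spectral subspace}
We now find one string which works for all of $E_\Lambda$.

\begin{Lemma}\label{lem:frame}
There are a string $b$ and times $s_1,\dots,s_K\in[0,\ell/2]$, with $K\leq\Lambda^{\nu+1}$, such that
\begin{equation}\label{frame}
\sum_{j=1}^K|\langle\zeta(s_j),f\rangle|^2\geq\kappa^2\|\zeta_0\|^2,\qquad\forall\zeta_0\in E_\Lambda .
\end{equation}
\end{Lemma}

\begin{proof}
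We start from the empty string and proceed by steps. Suppose that $k\leq\Lambda^{\nu+1}-1$ steps have produced a string of at most $k\Lambda$ pulses, and times $s_1,\dots,s_k$ not exceeding its duration. Define $g_j\in E_\Lambda$ by
\[
\langle g_j,\zeta_0\rangle=\langle\zeta(s_j),f\rangle,\qquad\forall\zeta_0\in E_\Lambda .
\]
Then $\|g_j\|\leq2\|f\|$, and $g_j$ is not affected by pulses appended later. Consider the positive operator $G_k=\kappa^2I+\sum_{j\leq k}g_j\otimes g_j$ on $E_\Lambda$.

If \eqref{frame} holds with $K=k$, we stop. Otherwise there is a unit vector $\zeta_0\in E_\Lambda$ with $\langle G_k\zeta_0,\zeta_0\rangle\leq2\kappa^2$. Extend the string by Lemma \ref{lem:one} and put $s_{k+1}=s'$. By the Cauchy--Schwarz inequality,
\[
4\kappa^2\leq\langle g_{k+1},\zeta_0\rangle^2\leq\langle G_k^{-1}g_{k+1},g_{k+1}\rangle\,\langle G_k\zeta_0,\zeta_0\rangle .
\]
Therefore
\[
\det G_{k+1}=\big(1+\langle G_k^{-1}g_{k+1},g_{k+1}\rangle\big)\det G_k\geq3\det G_k .
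\]
The same holds at all earlier steps, so
\[
3^{k+1}\kappa^{2\mathcal N(\Lambda)}\leq\det G_{k+1}\leq\big(1+4(k+1)\|f\|^2\big)^{\mathcal N(\Lambda)}.
\]
By (H1), this gives $k+1\leq\Lambda^\nu(2\Lambda^{\gamma_2}+C\log\Lambda)\leq\Lambda^{\nu+1}-1$. The induction hypothesis is thus preserved at every step. Since it bounds $k$, the procedure stops.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}
Take $b$ and the times $s_j$ from Lemma \ref{lem:frame}, and let $a(t)=b(\ell-t)$. The bound on $a$ is \eqref{sizeb}. We have $g_j=\Pi_\Lambda U_a(\ell,\ell-s_j)f$. Put
\[
\chi_j(t)=\kappa^{-2}\chi\Big(\frac{\ell-t-s_j}{\kappa^2}\Big),\qquad\tilde g_j=\int_0^\ell\chi_j(t)\,\Pi_\Lambda U_a(\ell,t)f\,dt .
\]
The functions $\chi_j$ belong to $C_c^\infty(0,\ell)$. By \eqref{adjoint} with $y=f$, the function $s\mapsto\langle\zeta(s),f\rangle$ has Lipschitz constant at most $C\|\zeta_0\|$. Hence $\|\tilde g_j-g_j\|\leq C\kappa^2$, and \eqref{frame} yields
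\[
\Big(\sum_{j=1}^K\langle\tilde g_j,\zeta_0\rangle^2\Big)^{1/2}\geq(\kappa-C\sqrt K\kappa^2)\|\zeta_0\|\geq\frac\kappa2\|\zeta_0\|,\qquad\forall\zeta_0\in E_\Lambda.
\]
By duality, every $x\in E_\Lambda$ can be written as $\sum_jc_j\tilde g_j$ with $(\sum_jc_j^2)^{1/2}\leq2\kappa^{-1}\|x\|$. Then $v=\sum_jc_j\chi_j$ solves \eqref{moment}, and
\[
\|v\|_{C^m}\leq C_m\sqrt K\,\kappa^{-2m-3}\|x\|\leq C_me^{(m+1)\Lambda^\beta}\|x\|.
\]
The last inequality holds as soon as $\sqrt K\kappa^{-3}\leq e^{\Lambda^\beta}$, a condition which does not involve $m$. \qed

\section{The Lebeau--Robbiano iteration}\label{sec:LR}

We prove Theorem \ref{thm:null}. Fix $\beta\in(\gamma,\alpha)$.

\subsection{One stage}
Let $\Lambda$ be large and assume that $\|y_0\|\leq e^{-\Lambda^\alpha}$. Let $a$ and $v$ be given by Theorem \ref{thm:moment} for $x=-\Pi_\Lambda U_a(\ell,0)y_0$. Then, for all $k\in\N$,
\begin{equation}\label{stage}
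\|a\|_{C^k}\leq C_k\Lambda^{-1},\qquad\|v\|_{C^k}\leq2C_k\,e^{(k+1)\Lambda^\beta-\Lambda^\alpha}.
\end{equation}
In particular $|v|\leq1$. Let $y$ solve \eqref{abstract}, and let $\tilde y$ solve the same problem with $\mathcal K$ replaced by $0$. By \eqref{moment}, we have $\Pi_\Lambda\tilde y(\ell)=0$. Duhamel's formula and Gr\"onwall's lemma give
\[
\sup_{[0,\ell]}\big(\|y\|+\|\tilde y\|\big)\leq Ce^{\Lambda^\beta-\Lambda^\alpha},\qquad\|y(\ell)-\tilde y(\ell)\|\leq Ce^{2\Lambda^\beta-2\Lambda^\alpha}.
\]
Now set $a=0$ and $v=0$ during a time $\Lambda^{\alpha-1}$. The free evolution over this time is bounded, and it multiplies the norm of $\tilde y(\ell)$ by at most $e^{-\Lambda^\alpha}$. Since $\beta<\alpha$ and $2^\alpha<2$, we obtain
\begin{equation}\label{contract}
\|y(\Lambda^{-1}+\Lambda^{\alpha-1})\|\leq Ce^{2\Lambda^\beta-2\Lambda^\alpha}\leq e^{-(2\Lambda)^\alpha}.
\end{equation}

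\subsection{Proof of Theorem \ref{thm:null}}
Let $\Lambda_q=2^qC_*T^{-1/(1-\alpha)}$ for $q\in\N$, where $C_*$ is large and independent of $T$. Then
\[
T_*:=\sum_{q\geq0}\big(\Lambda_q^{-1}+\Lambda_q^{\alpha-1}\big)\leq T/2 .
\]
Assume that $\|y_0\|\leq e^{-\Lambda_0^\alpha}$, which is the hypothesis of the theorem with $C=C_*^\alpha$. By \eqref{contract}, we can run the stages $\Lambda_0,\Lambda_1,\dots$ one after another. We set both controls to zero on $[T_*,T]$.

By \eqref{stage}, every derivative of $a$ and $v$ tends to zero as $t\to T_*$. So the controls are smooth and compactly supported in $(0,T)$. Their $C^m$ norms are at most $\varepsilon$ if $C_*$ is large, and $a$ does not depend on $y_0$. The solution is continuous and, by \eqref{contract}, vanishes at $T_*$. Hence $y(T)=0$. \qed

\section{Local exact controllability to the eigensolutions}\label{sec:local}

From now on $\HH=L^2(\Omega)$ and $\A=-\Delta-\lambda$, with Dirichlet conditions. Condition (H1) follows from Weyl's law.

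\subsection{Reduction to the abstract problem}

\begin{Proposition}\label{prop:reduction}
Let $h_1,\dots,h_n,F\in C^\infty(\Omega)$, where each $h_i$ has compact support in $\{\phi\neq0\}$. Set
\[
B_iy=2\phi\,\nabla h_i\cdot\nabla(y/\phi),\qquad f=F\phi .
\]
Assume that {\rm(H2)} holds and that {\rm(H3)} holds for every $\gamma\in(1/2,1)$. If the span of the $Q_j$ contains $F$ and all the functions $h_i$, $\mathcal Lh_i$, $|\nabla h_i|^2$, then \eqref{heat} is smoothly controllable to $\Phi$.
\end{Proposition}

\begin{proof}
The $B_i$ are first-order operators with smooth coefficients, so they are bounded from $H_0^1$ to $L^2$. Let $a$ be admissible and put $p(t,x)=\sum_ia_i(t)h_i(x)$. Since $a_ia_j=0$ for $i\neq j$, the potential
\[
V=\partial_tp-\mathcal Lp-|\nabla p|^2+vF=\sum_{i=1}^n\big(a_i'h_i-a_i\mathcal Lh_i-a_i^2|\nabla h_i|^2\big)+vF
\]
has the form $\sum_ju_jQ_j$. The control $u$ is a fixed linear function of the $a_i'$, $a_i$, $a_i^2$ and $v$.

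Write $\psi=e^{-\lambda t+p}z$. The equation $\partial_t\psi=\Delta\psi+V\psi$ is equivalent to
\begin{align*}
\partial_tz&=(\Delta+\lambda)z+2\nabla p\cdot\nabla z+\big(\Delta p+|\nabla p|^2-\partial_tp+V\big)z\\
&=-\A z+\sum_{i=1}^na_iB_iz+vFz ,
\end{align*}
and the boundary condition is unchanged. Since $\A\phi=0$ and $B_i\phi=0$, the function $y=z-\phi$ solves \eqref{abstract} with $\mathcal Ky=Fy$. As $p$ vanishes at $t=0$ and $t=T$, we have $y(0)=\psi_0-\phi$, and $y(T)=0$ means that $\psi(T)=\Phi(T)$.

It remains to apply Theorem \ref{thm:null} with $\alpha=(1+\varepsilon)/(2+\varepsilon)>1/2$, requiring $a$ and $v$ to be small enough in $C^{m+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We check the hypotheses of Proposition \ref{prop:reduction} for the functions $h_1,h_2,F$ of the introduction. We take $r$ so small that $\vartheta=1$ near the closed ball $\{|x|\leq r\}$. On a neighbourhood of this ball, $g$ and $\phi$ are analytic and $\phi$ does not vanish.

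\begin{Lemma}\label{lem:gevrey}
Condition {\rm(H2)} holds with $\sigma=4$.
\end{Lemma}

\begin{proof}
Every $B_wf$ is smooth and supported in $\{|x|\leq r\}$. Near this ball, $B_0,B_1,B_2$ are differential operators of order at most two with analytic coefficients. The function $F$ is of Gevrey class $2$. So $f$ and all these coefficients satisfy bounds $|\partial^\alpha u|\leq C_1^{|\alpha|+1}(\alpha!)^2$ on the ball.

Fix $m\geq1$, put $\varkappa=4C_1m$, and define, for $k\leq2m$,
\[
\mathsf N_k(u)=\sum_{|\alpha|\leq k}\frac{\varkappa^{-|\alpha|}}{\alpha!}\sup_{|x|\leq r}|\partial^\alpha u| .
\]
Leibniz's rule gives $\mathsf N_k(u\tilde u)\leq\mathsf N_k(u)\mathsf N_k(\tilde u)$, and $\mathsf N_{k-1}(\partial_ju)\leq k\varkappa\,\mathsf N_k(u)$. Since $\alpha!\leq(2m)^{|\alpha|}$ for $|\alpha|\leq2m$, the function $f$ and the coefficients have $\mathsf N_{2m}\leq2^dC_1$. Thus $\mathsf N_{k-2}(B_iu)\leq Cm^4\mathsf N_k(u)$ for $2\leq k\leq2m$. Iterating, we get $\sup|B_wf|\leq C(Cm^4)^m$ for $|w|=m$.
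\end{proof}

For (H3) we need two classical facts. The first is the spectral inequality \cite{LR,LZ,JL}. For every nonempty open set $\mathcal U\subset\Omega$ there is $C$ such that
\begin{equation}\label{spectral}
\|\zeta\|_{L^2(\Omega)}\leq Ce^{CN}\|\zeta\|_{L^2(\mathcal U)}
\end{equation}
for all $N>0$ and all linear combinations $\zeta$ of eigenfunctions of $-\Delta$ with eigenvalues at most $N^2$. The second is interior analytic regularity \cite[Section 7.5]{Hormander}. Solutions of a fixed elliptic equation with analytic coefficients on an open set satisfy $|\partial^\alpha u|\leq C^{|\alpha|+1}\alpha!\,\|u\|_{L^2}$ on any compact subset, with $C$ independent of $u$.

\begin{Lemma}\label{lem:rank}
If $r$ is small enough, there is $C>0$ such that, for large $\Lambda$,
\[
\max_{|w|\leq C\sqrt\Lambda}|\langle\zeta,B_wf\rangle|\geq e^{-C\sqrt\Lambda}\|\zeta\|,\qquad\forall\zeta\in E_\Lambda .
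\]
\end{Lemma}

\begin{proof}
Let $\zeta\in E_\Lambda$ be a unit vector and put $N=\sqrt{\Lambda+\lambda}$. We only use words in the letters $1$ and $2$. Let $X_i$ be the vector field $\nabla h_i$, viewed as a derivation, and let $X_w$ denote the corresponding products. Since $B_i(\phi G)=2\phi X_iG$ for any function $G$,
\begin{equation}\label{pairing}
\langle\zeta,B_wf\rangle=2^{|w|}\int Z\,X_wF\,dx,\qquad Z:=\zeta\phi\sqrt{\det g},
\end{equation}
where $dx$ is Lebesgue measure in the normal coordinates.

\smallskip
\noindent\textbf{Step 1: holomorphic extension.} The function $u(t,\cdot)=\cosh(t\sqrt{-\Delta})\zeta$ solves $(\partial_t^2+\Delta)u=0$, and its norm in $L^2((-1,1)\times\Omega)$ is at most $2e^N$. By analytic regularity there is $R>0$, independent of $\Lambda$, $\zeta$ and $r$, such that $Z$ extends holomorphically to the polydisc $\mathbb D_R\subset\C^d$ of radius $R$, with
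\[
\sup_{\mathbb D_R}|Z|\leq Ce^N .
\]
We decrease $R$ so that $\vartheta=1$ on $\mathbb D_R\cap\R^d$ and $X_1,X_2$ extend holomorphically to a neighbourhood of $\overline{\mathbb D_R}$. We assume that $r\leq R/8$.

\smallskip
\noindent\textbf{Step 2: a frame of brackets.} In normal coordinates, Gauss's lemma gives $X_1=\sum_jx_j\partial_j$. Since $g^{ij}=\delta^{ij}+O(|x|^2)$, we also have
\[
X_2=\sum_j(1+jx_j)\partial_j+O(|x|^2),\qquad W:=X_2+[X_1,X_2]=\sum_jjx_j\partial_j+O(|x|^2).
\]
Set $Y_1=X_2$ and $Y_{k+1}=[Y_k,W]$. As $W(0)=0$, we find $Y_k(0)=\sum_jj^{k-1}\partial_j$. By Vandermonde's determinant, $Y_1(0),\dots,Y_d(0)$ form a basis of $\R^d$. Each of $Y_1,\dots,Y_d$ is a fixed linear combination of operators $X_w$ with $|w|\leq2d-1$.

For $s\in\C^d$, let $\Theta_s=\exp(s_1Y_1)\circ\dots\circ\exp(s_dY_d)$ be the composition of the complex flows. Choose $s_0\in(0,1]$ so that, when all $|s_j|\leq s_0$, the map $\Theta_s$ sends $\mathbb D_{R/2}$ into $\mathbb D_R$ and $1/2\leq|\det D\Theta_s|\leq2$ on $\mathbb D_{R/2}$. Expand the pull-back of the form $Z\,dx$ in powers of $s$:
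\begin{equation}\label{pullback}
Z(\Theta_s(x))\det D\Theta_s(x)=\sum_{\alpha\in\N^d}s^\alpha Z_\alpha(x).
\end{equation}
Cauchy's estimates give
\begin{equation}\label{cauchy}
\sup_{\mathbb D_{R/2}}|Z_\alpha|\leq Ce^Ns_0^{-|\alpha|}.
\end{equation}
Moreover $\alpha!\,Z_\alpha=\mathsf L_d^{\alpha_d}\cdots\mathsf L_1^{\alpha_1}Z$, where $\mathsf L_kU=\operatorname{div}(UY_k)$ with the Euclidean divergence. Hence, for smooth $G$ supported in $\{|x|\leq r\}$,
\begin{equation}\label{parts}
\int Z_\alpha G\,dx=\frac{(-1)^{|\alpha|}}{\alpha!}\int Z\;Y_1^{\alpha_1}\cdots Y_d^{\alpha_d}G\,dx .
\end{equation}

\noindent\textbf{Step 3: an approximate Dirac mass.} For $q\in\N^*$, put $F_0=F/\int F\,dx$ and
\[
G_q=\prod_{l=1}^q\Big(1+\frac{X_1+d}l\Big)F_0 .
\]
This is a combination of the functions $X_wF$, $|w|\leq q$, with coefficients of total size at most $C(d+2)^q$. We claim that every bounded holomorphic function $U$ on $\mathbb D_{R/2}$ satisfies
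\begin{equation}\label{dirac}
\Big|\int UG_q\,dx-U(0)\Big|\leq2^{-q}\sup_{\mathbb D_{R/2}}|U| .
\end{equation}
Indeed, write $U=\sum_kU_k$, with $U_k$ homogeneous of degree $k$. The transpose of $X_1+d$ is $-X_1$, and $X_1U_k=kU_k$. Therefore
\[
\int UG_q\,dx=\sum_{k\geq0}\ \prod_{l=1}^q\Big(1-\frac kl\Big)\int U_kF_0\,dx .
\]
The product equals $1$ for $k=0$ and vanishes for $1\leq k\leq q$. For $k>q$ its modulus is $\binom{k-1}q\leq2^k$. Since $r\leq R/8$, we have $|U_k|\leq4^{-k}\sup|U|$ on the support of $F_0$. As $F_0\geq0$ has integral $1$, this proves \eqref{dirac}.

\smallskip
\noindent\textbf{Step 4: conclusion.} Let $\mathfrak m=\max_{|w|\leq2dq}|\langle\zeta,B_wf\rangle|$. For $|\alpha|\leq q$, the function $Y_1^{\alpha_1}\cdots Y_d^{\alpha_d}G_q$ is a combination of the $X_wF$ with $|w|\leq2dq$, with coefficients of total size at most $C^q$. By \eqref{pairing} and \eqref{parts}, we get $|\int Z_\alpha G_q\,dx|\leq C^q\mathfrak m$. Then \eqref{cauchy} and \eqref{dirac} give
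\[
|Z_\alpha(0)|\leq C^q\mathfrak m+C2^{-q}e^Ns_0^{-|\alpha|},\qquad|\alpha|\leq q .
\]
Insert this in \eqref{pullback} at $x=0$, and use \eqref{cauchy} for $|\alpha|>q$. Since $\sum_{|\alpha|>q}2^{-|\alpha|}\leq4^d(2/3)^q$, we obtain
\[
|Z(\Theta_s(0))|\leq C^q\mathfrak m+Ce^N(2/3)^q,\qquad\max_j|s_j|\leq s_0/2 .
\]
By Step 2 and the inverse function theorem, the points $\Theta_s(0)$, for real $s$ in this cube, cover a fixed neighbourhood $\mathcal U$ of $x_*$. We may assume that $|\phi|\sqrt{\det g}$ is bounded from below on $\mathcal U$. The spectral inequality \eqref{spectral} now gives
\[
1\leq Ce^{CN}\big(C^q\mathfrak m+(2/3)^q\big),
\]
with constants independent of $q$ and $N$. Choose $q=\lceil C'N\rceil$, with $C'$ so large that the last term contributes at most $1/2$. Then $\mathfrak m\geq e^{-C''N}$, and the words involved have length $O(N)$.
\end{proof}

Lemma \ref{lem:rank} gives (H3) for every $\gamma\in(1/2,1)$. Theorem \ref{thm:main} follows from Lemma \ref{lem:gevrey} and Proposition \ref{prop:reduction}. \qed

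\subsection{Bilinear controllability on the sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We apply Proposition \ref{prop:reduction} with $\phi=1$, $\lambda=0$, $h_i=x_i$ for $1\leq i\leq d+1$, and $f=F=1+x_1$. We have $\mathcal Lh_i=-dx_i$, $|\nabla h_i|^2=1-x_i^2$ and $1=\sum_ix_i^2$. So the required potentials are available. Here $B_i=2X_i$, where $X_i$ is the derivation determined by $X_ix_j=\delta_{ij}-x_ix_j$.

The function $B_wf$ is a polynomial of degree at most $|w|+1$. On polynomials of degree at most $k$, each $B_i$, including $B_0=\Delta$, has $L^2$ norm at most $C(k+1)^2$. This proves (H2).

Next, $x_1=-\Delta f/d$, $1=f-x_1$, and $x_i=-[X_1,X_i]x_1$ for $i\neq1$. Thus $1$ and the $x_i$ are fixed combinations of the $B_wf$ with $|w|\leq3$. Let $\xi=e+\mathrm ie'$, with $e,e'$ orthonormal in $\R^{d+1}$, and put $X_\xi=\sum_i\xi_iX_i$. Since $\xi\cdot\xi=0$, we have $X_\xi(\xi\cdot x)=-(\xi\cdot x)^2$, and so
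\[
X_\xi^{k-1}(\xi\cdot x)=(-1)^{k-1}(k-1)!\,(\xi\cdot x)^k,\qquad k\geq1 .
\]
Let $\zeta=\sum_{k\leq\sqrt\Lambda}\zeta_k$ be the expansion of $\zeta\in E_\Lambda$ in spherical harmonics, and let $\mathfrak m=\max_{|w|\leq\sqrt\Lambda+2}|\langle\zeta,B_wf\rangle|$. The function $(\xi\cdot x)^k$ is a spherical harmonic of degree $k$. Hence
\[
|\langle\zeta_k,(\xi\cdot x)^k\rangle|\leq C^{k+1}\mathfrak m .
\]
The harmonics of degree $k$ form an irreducible representation of $O(d+1)$, of dimension $d_k\leq C^{k+1}$. By Schur's lemma, the mean of the square of the left-hand side over all pairs $(e,e')$ is $\|\zeta_k\|^2\|(\xi\cdot x)^k\|^2/d_k$. Since $\|(\xi\cdot x)^k\|\geq C^{-k-1}$, we get $\|\zeta_k\|\leq C^{k+1}\mathfrak m$. Thus $\|\zeta\|\leq e^{C\sqrt\Lambda}\mathfrak m$ for large $\Lambda$, and (H3) holds for every $\gamma\in(1/2,1)$.
\end{proof}

\section{Global exact controllability to the ground state}\label{sec:global}

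To prove Theorem \ref{thm:global}, it is enough to enter the neighbourhood provided by Theorem \ref{thm:main}. For this we adapt the saturation argument of \cite{DN,DPU} to Dirichlet conditions.

We use the following algebraic fact \cite[Proposition 2.6]{DN}, recalled in \cite[Section 3.1]{DPU}. Let $\mathcal F_0$ be the span of the functions \eqref{trig}. Let $\mathcal F_j$ be the largest vector space whose elements are all finite sums $p_0+\sum_k|\nabla p_k|^2$ with $p_0,p_k\in\mathcal F_{j-1}$. Then $\bigcup_j\mathcal F_j$ is dense in every Sobolev space of the torus $\R^d/P\mathbb Z^d$. Since $P>\operatorname{diam}\Omega$, its restrictions are dense in $C(\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\mathcal R$ be the set of $p\in C(\Omega)$ with the following property. For all $c\geq0$, $\psi_0\in L^2$ and $\varepsilon>0$, some control in $C_c^\infty(0,\tau)$, with $\tau<\varepsilon$, brings $\psi_0$ within $\varepsilon$ of $e^{cp}\psi_0$. Controls can be concatenated, and each of them defines a bounded operator on $L^2$. So $\mathcal R$ is a closed convex cone.

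If $p\in\mathcal F_0$, then $e^{\tau\Delta+p}\to e^p$ strongly as $\tau\to0$. The corresponding constant controls can be approximated in $L^1$ by smooth compactly supported ones. Hence $\mathcal F_0\subset\mathcal R$.

Suppose now that $p$ is smooth and that $\pm p\in\mathcal R$. Then
\[
e^{-p/\sqrt\tau}\,e^{\tau\Delta}\,e^{p/\sqrt\tau}\psi_0=e^{\mathcal G_\tau}\psi_0,\qquad
\mathcal G_\tau=\tau\Delta+\sqrt\tau\,(2\nabla p\cdot\nabla+\Delta p)+|\nabla p|^2,
\]
can be approximately reached in time less than $2\tau$. The middle term of $\mathcal G_\tau$ is skew-symmetric on $H_0^1$, so $\|e^{t\mathcal G_\tau}\|\leq e^{t\|\nabla p\|_\infty^2}$. Also $\mathcal G_\tau y\to|\nabla p|^2y$ for smooth $y$ compactly supported in the interior. By the Trotter--Kato theorem, $e^{\mathcal G_\tau}\to e^{|\nabla p|^2}$ strongly. Applying this to $\sqrt c\,p$, we get $|\nabla p|^2\in\mathcal R$. By induction $\mathcal F_j\subset\mathcal R$ for all $j$, and therefore $\mathcal R=C(\Omega)$.

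Let $\psi_0\geq0$ be nonzero. After an arbitrarily short free evolution, the state $\psi_1$ is continuous and positive in the interior. Take $p=\theta\log(\phi/\psi_1)$, where $\theta$ is a continuous cutoff with values in $[0,1]$ and compact support in the interior. Then $e^p\psi_1=\phi^\theta\psi_1^{1-\theta}$ tends to $\phi$ in $L^2$ as $\theta$ increases to $1$.

We can thus make $\|e^{\lambda\tau}\psi(\tau)-\phi\|_{L^2}$ as small as we wish, at a time $\tau\leq T/2$ that is also as small as we wish. Apply Theorem \ref{thm:main} to the datum $e^{\lambda\tau}\psi(\tau)$, on an interval of length $\min(1,T/2)$. Since \eqref{heat} is linear in $\psi$, the solution joins $\Phi$ by time $T$, and it stays on $\Phi$ once the control is switched off.
\end{proof}

\end{document}
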